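# Polynomial sparsity bounds for low-degree factors and for polynomials with non-rigid exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volkovich conjectured that if a polynomial has $s$ monomials and individual degree at most $d$, then each of its factors has $s^{O_d(1)}$ monomials. The best general bound, due to Bhargava, Saraf and Volkovich, is $s^{O(d^2\log n)}$ for $n$ variables. A polynomial bound is known when $d\le 2$ or when the Newton polytope is symmetric.

We prove the conjecture, over every field, for two classes that need no symmetry. First, a factor of individual degree $d$ and total degree $k$ has at most $2(2d)^{3k}s^d$ monomials. This is polynomial for $k=O(\log s)$, and the exponent $d$ cannot be lowered in general. Second, the conjecture holds whenever the matrix of exponent vectors can be brought close to a bounded matrix of rank $O(\log s)$ by changing $O(\log s)$ entries in each row. For factors of arbitrary total degree $k$, we replace the $\log n$ in the general bound by $\log(2+k/\log s)$.

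The proofs rest on a count of fractionally covered sets that does not depend on the size of the ground set. We do not prove the full conjecture. We show that our logarithmic thresholds are the limit of what counting lattice points in Newton polytopes can give.

## 1 Introduction

This paper is about the following problem: *given a polynomial with few monomials, bound the number of monomials in its factors.* We write $\|f\|$ for the number of monomials of $f$, and call a nonzero $f$ *$s$-sparse* if $\|f\|\le s$.

The problem goes back to von zur Gathen and Kaltofen [GK85], whose factoring algorithm for sparse polynomials has a running time that depends on the sparsity of the factors. Some restriction on degrees is needed for a polynomial bound. For instance, $\prod_{i=1}^n(x_i^n-1)$ has $2^n$ monomials and a factor with $n^n$ monomials. The standard restriction is on the *individual degree*, the largest power to which any variable appears. Volkovich [Vol17] conjectured a positive answer to the following question.

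**Question 1.1.** *For each fixed $d$, does every factor of an $s$-sparse polynomial of individual degree at most $d$ have $s^{O(1)}$ monomials?*

Bhargava, Saraf and Volkovich [BSV20] proved the bound $s^{O(d^2\log n)}$ by counting lattice points in the Newton polytope of the factor. They also gave a polytope, built from the Hadamard matrix, for which the $\log n$ in this count is necessary. It is therefore natural to ask which features of a polynomial cause this loss. Even for a factor of individual degree $3$ and total degree $\log n$, with $s=\mathrm{poly}(n)$, their bound is $n^{O(\log n)}$. This is no better than counting all monomials of that degree.

### 1.1 Our results

Our first result removes the dependence on $n$ in favour of a much milder dependence on the degree of the factor. It assumes nothing about the degrees of $f$. Throughout, $s\ge 2$ and $d\ge1$.

**Theorem 1.2 (Low-degree factors).** *Let $f$ be an $s$-sparse polynomial over any field. Let $g$ be a factor of $f$ of individual degree at most $d$, and let $k\ge 0$ be an integer. The number of monomials of $g$ that involve at most $k$ variables is bounded by each of*

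1. $2(2d)^{3k}\,s^d$;
2. $s^{O(d^2\log(2+k/\log s))}$.

*In particular, both expressions bound $\|g\|$ if $g$ has total degree at most $k$.*

Item 1 answers Question 1.1 for all factors of total degree $O(\log s)$. For fixed $d$, item 2 gives $s^{O(\log\log s)}$ when the total degree is polylogarithmic in $s$. It gives $s^{o(\log n)}$, improving on [BSV20], whenever the total degree is $n^{o(1)}$.

Our second result allows arbitrary total degree.

**Definition 1.3 (Flat sets).** *A set $V\subseteq\{0,\dots,d\}^n$ is $(r,k)$-flat if there is an affine subspace $L\subseteq\mathbb R^n$ of dimension at most $r$ with the following property. For each $v\in V$ there is a point $c(v)\in L\cap[0,d]^n$ such that $|v_i-c(v)_i|\le 1/8$ for all but at most $k$ coordinates $i$.*

This is a bounded, approximate form of the failure of matrix rigidity [Val77]. Write the points of $V$ as the rows of a matrix. Suppose that changing $k$ entries per row brings it entrywise within $1/8$ of a rank-$r$ matrix with entries in $[0,d]$. Then $V$ is $(r,k)$-flat.

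**Theorem 1.4 (Non-rigid exponents).** *Let $g$ be a factor of an $s$-sparse polynomial $f$ over any field. Suppose that one of $f,g$ has individual degree at most $d$, and that the vertices of its Newton polytope form an $(r,k)$-flat set. Then*
$$\|g\|\le s^{8d}\,(9d)^{r+24dk}.$$
*In particular, $\|g\|\le s^{O(d\log 2d)}$ if $r,k=O(\log s)$.*

The hypothesis holds, for example, if the set of all exponent vectors of $f$ is $(r,k)$-flat. So any counterexample to the conjecture must have an exponent matrix that is rigid in the above sense.

Symmetric Newton polytopes have $(1,\lfloor\log s\rfloor)$-flat vertex sets, and much weaker symmetry is enough.

**Corollary 1.5.** *Let $g$ be a factor of an $s$-sparse polynomial $f$ of individual degree at most $d$. Suppose the variables are split into $r$ blocks, and that the Newton polytope of $f$ or of $g$ is invariant under permuting variables within blocks. Then $\|g\|\le (9d)^r\,s^{O(d\log 2d)}$.*

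**Optimality.** The exponent $d$ in Theorem 1.2(1) is attained by actual factors whenever $d+1$ is the characteristic of the field (Proposition 8.1). All our bounds come from counting lattice points. For that counting problem, the exponent in Theorem 1.2(2) has the right order for each fixed $d\ge2$. Neither $r$ nor $k$ can be raised to $\omega(\log s)$ while keeping a polynomial count (Proposition 8.2).

**What remains open.** We do not answer Question 1.1 in general. For factors of total degree $n^{\Omega(1)}$ with rigid exponents, our bounds need not improve on [BSV20]. Proposition 8.2 is an obstruction to the method, and we do not know that its polytopes come from dense factors of sparse polynomials.

### 1.2 Related prior work

Polynomial bounds are known for multilinear polynomials [SV10], multilinear factors [Vol15] and multiquadratic polynomials [Vol17]. The use of Newton polytopes for this problem was proposed by Dvir and Oliveira [DO14] and carried out in [BSV20]. We use the reduction to lattice points and the sampling argument of [BSV20]. Bhattacharjee, Kothary, Rai and Saraf [BKRS26] note that this argument needs a degree bound only on the factor. For recent algorithmic work, see [BKRS26, CS26].

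The results closest to Theorem 1.4 concern symmetric Newton polytopes. Bisht and Saxena [BS22] proved the bound $s^{O(d^2\log d)}$ in this case, and Bhargava, Hu and Shaaban [BHS26] improved it to $s^{O(d)}$. For fully symmetric polytopes, the latter exponent is smaller than ours by a factor of $\log d$. Our theorem applies to a much larger class. The paper [BHS26] also constructs factors with $s^{\Omega(d^{1/3}/\log d)}$ monomials in characteristic zero.

The result closest to Theorem 1.2 is due to Huang, Cao, Qiu and Gao [HCQG26]. For an exact power $f=g^e$ of individual degree $d$ and total degree $D$, they prove $\|g\|\le s^{D(2d+2)/e+1}$. Theorem 1.2 applies to arbitrary factors, and its exponent of $s$ in item 1 does not involve the total degree. Finally, Bisht and Volkovich [BV25] proved the bound $s^{O(d\log s)}$ for the quotient by a multilinear factor.

## 2 Overview of proofs

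The Newton polytope of a factor of an $s$-sparse polynomial has at most $s$ vertices. It is thus enough to count integer points in $\mathrm{conv}(V)$, where $V\subseteq\{0,\dots,d\}^n$ and $|V|\le s$. Every such point $a$ is the mean of a probability distribution $\mu$ on $V$.

### 2.1 The source of the $\log n$

The argument of [BSV20] describes $a$ by sampling points from $\mu$ and rounding their average. A given coordinate is likely to be correct after $O(d^2)$ samples. To make all coordinates correct, the argument takes $O(d^2\log n)$ samples. One could stop earlier and list the errors, but naming each wrong coordinate costs $\log n$ bits.

### 2.2 Locating the errors

Suppose $a$ has few nonzero coordinates, forming a set $R$. Each $i\in R$ is a nonzero coordinate of a random $v\sim\mu$ with probability at least $1/d$. So $R$ is fractionally covered by the supports of the points of $V$.

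Suppose there are $N$ such sets $R$ of a given size. The chain rule divides the $\log N$ bits needed to name $R$ among the elements of $R$. By averaging, a single point of $V$ covers elements that carry a $1/d$ fraction of these bits. But those elements can be named with about $\log s$ bits, plus a cost that depends only on $|R|$. Hence $\log N$ is at most about $d\log s$, plus a term that is independent of $n$.

This follows the chain-rule proof of Shearer's inequality [CGFS86]. The difference is that the fractional cover now depends on the set being counted. We handle this with a weighted double count.

### 2.3 Flat sets and larger degrees

For a flat set, we first describe the low-dimensional part of $a$ approximately, using a net. The coordinates on which this description fails are fractionally covered by the sparse parts of the points of $V$, so the same count applies.

For Theorem 1.2(2), we sample until only about $\log s$ errors remain. Errors inside the supports of the samples are cheap to list. The other errors are counted by Theorem 1.2(1).

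### Organization

Section 3 collects standard facts, and Section 4 proves the counting lemma. We prove Theorem 1.2(1) in Section 5, Theorem 1.4 and Corollary 1.5 in Section 6, and Theorem 1.2(2) in Section 7. Section 8 contains the matching examples.

## 3 Standard preliminaries

### 3.1 Notation

- $[n]=\{1,\dots,n\}$, and $\log$ denotes the base-two logarithm.
- For $a\in\mathbb R^n$, we write $\mathrm{nz}(a)=\{i:a_i\ne0\}$.
- $\mathrm{supp}(f)\subseteq\mathbb Z^n$ is the set of exponent vectors of $f$, and $\mathrm{Newt}(f)$ is its convex hull.
- The parameters $d,k,r,m$ are integers, and implied constants are absolute unless stated otherwise.

### 3.2 Newton polytopes

**Lemma 3.1** ([Ost21], see also [BSV20]). *Let $f=gh$ be a nonzero polynomial over a field.*

1. *$\mathrm{Newt}(f)=\mathrm{Newt}(g)+\mathrm{Newt}(h)$. In particular, an integer translate of $\mathrm{supp}(g)$ lies in $\mathrm{Newt}(f)$.*
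2. *$\mathrm{Newt}(g)$ has at most $\|f\|$ vertices.*

*Proof.* Item 1 is Ostrowski's theorem. For item 2, let $v$ be a vertex of $\mathrm{Newt}(g)$. The linear functionals whose unique maximizer on $\mathrm{supp}(g)$ is $v$ form a nonempty open set. Choose one that also has a unique maximizer $u$ on $\mathrm{supp}(h)$. Then $v+u$ has exactly one representation in $\mathrm{supp}(g)+\mathrm{supp}(h)$. Hence $v+u$ belongs to $\mathrm{supp}(f)$ and determines $v$. ∎

### 3.3 Nets and sampling

**Lemma 3.2.** *Let $L\subseteq\mathbb R^n$ be an affine subspace of dimension at most $r$. There is a set $\mathcal N$ of at most $(8d+1)^r$ points such that every point of $L\cap[0,d]^n$ is within $\ell_\infty$-distance $1/4$ of a point of $\mathcal N$.*

*Proof.* Consider a nonempty subset of $L\cap[0,d]^n$ whose pairwise $\ell_\infty$-distances exceed $1/4$. The balls in $L$ of radius $1/8$ around its points are disjoint. They all lie in the ball of radius $d+1/8$ around any one of these points. Comparing volumes in $L$ shows that the subset has at most $(8d+1)^r$ points. Take $\mathcal N$ to be a maximal such subset. ∎

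**Lemma 3.3** (Hoeffding [Hoe63]). *The average of $t$ independent copies of a $[0,d]$-valued random variable differs from its mean by at least $1/2$ with probability at most $2\exp(-t/(2d^2))$.*

## 4 Technical building block: counting fractionally covered sets

**Definition 4.1.** *Let $T_1,\dots,T_s\subseteq[n]$ and $D\ge1$. A set $R\subseteq[n]$ is $D$-covered by these sets if there is a probability distribution $\mu$ on $[s]$ such that*
$$\Pr_{t\sim\mu}[\,i\in T_t\,]\ge 1/D\qquad\text{for every } i\in R.$$

The distribution may depend on $R$, and the sets $T_t$ need not be contained in $R$.

**Lemma 4.2.** *If $|T_t|\le k$ for all $t\in[s]$, then the number of $D$-covered sets of size $m$ is at most*
$$e^{k+m}D^{2m}s^D.$$

*Proof.* Let $\mathcal R$ be the family of these sets, and let $N=|\mathcal R|$. We may assume $m\ge1$ and $N\ge 1$. List the elements of each $R\in\mathcal R$ as $R_1<\dots<R_m$. For $J\subseteq[m]$, put $R_J=\{R_j:j\in J\}$. For $j\in[m]$, define
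$$p_j(R)=\frac{|\{R'\in\mathcal R: R'_i=R_i\text{ for all }i\le j\}|}{|\{R'\in\mathcal R: R'_i=R_i\text{ for all }i<j\}|}.$$
These numbers are positive, and their product telescopes:
$$\prod_{j=1}^m p_j(R)=\frac1N.\tag{4.1}$$

We use the following claim, which is proved below.

**Claim 4.3.** *For all $J\subseteq[m]$ and $U\subseteq[n]$ with $|J|=|U|$,*
$$\sum_{R\in\mathcal R:\ R_J=U}\ \prod_{j\in J}\frac1{p_j(R)}\le N.$$

Give each $R\in\mathcal R$ the weight
$$W(R)=\sum_{t=1}^s\ \prod_{j:\,R_j\in T_t}\left(1+\frac1{D^2p_j(R)}\right).$$

*Each weight is large.* Let $\mu$ witness that $R$ is $D$-covered. The sum over $t$ is at least the $\mu$-average of its terms. The weighted AM–GM inequality therefore gives
$$W(R)\ge\prod_{j=1}^m\left(1+\frac1{D^2p_j(R)}\right)^{\Pr_{t\sim\mu}[R_j\in T_t]}.$$
Every base is at least $1$, and every exponent is at least $1/D$. Together with (4.1), this yields
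$$W(R)\ge\prod_{j=1}^m\left(1+\frac1{D^2p_j(R)}\right)^{1/D}\ge\left(\frac{N}{D^{2m}}\right)^{1/D}.\tag{4.2}$$

*The total weight is small.* Expand the product in the definition of $W(R)$, and group the terms by $J$ and $U=R_J$:
$$\sum_{R\in\mathcal R}W(R)=\sum_{t=1}^s\ \sum_{U\subseteq T_t}\ \sum_{\substack{J\subseteq[m]\\|J|=|U|}}D^{-2|U|}\sum_{R:\,R_J=U}\ \prod_{j\in J}\frac1{p_j(R)}.$$
By Claim 4.3, the right side is at most
$$Ns\sum_{u\ge0}\binom ku\binom mu D^{-2u}\le Ns\left(1+\frac1D\right)^{k}\left(1+\frac1D\right)^{m}\le Ns\,e^{(k+m)/D}.\tag{4.3}$$

Summing (4.2) over $\mathcal R$ and comparing with (4.3) gives $(N/D^{2m})^{1/D}\le s\,e^{(k+m)/D}$. Raising both sides to the power $D$ proves the lemma. ∎

*Proof of Claim 4.3.* Build a random sequence from left to right, in steps $j=1,\dots,m$.

- If $j$ is the $q$-th smallest element of $J$, append the $q$-th smallest element of $U$.
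- If $j\notin J$, choose a uniformly random $R'\in\mathcal R$ whose increasing list begins with the current sequence, and append $R'_j$. If there is no such $R'$, abort.

Fix $R\in\mathcal R$ with $R_J=U$, and suppose the current sequence is $(R_1,\dots,R_{j-1})$. Then step $j$ appends $R_j$ with probability $1$ if $j\in J$, and with probability $p_j(R)$ otherwise. By (4.1), the process outputs $(R_1,\dots,R_m)$ with probability
$$\prod_{j\notin J}p_j(R)=\frac1N\prod_{j\in J}\frac1{p_j(R)}.$$
These events are disjoint for different $R$, so their probabilities sum to at most $1$. ∎

## 5 Warm-up: monomials with few variables

**Theorem 5.1.** *Let $V\subseteq\{0,\dots,d\}^n$ with $|V|\le s$. At most $2(2d)^{3k}s^d$ integer points of $\mathrm{conv}(V)$ have $k$ or fewer nonzero coordinates.*

*Proof.* Fix $m\ge1$, and let $a\in\mathrm{conv}(V)$ be an integer point with $|\mathrm{nz}(a)|=m$. Write $a=\sum_{v}\mu(v)\,v$ for a probability distribution $\mu$ on $V$.

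All coordinates are nonnegative, so $\mu(v)>0$ implies $\mathrm{nz}(v)\subseteq\mathrm{nz}(a)$. Moreover, for $i\in\mathrm{nz}(a)$,
$$1\le a_i\le d\cdot\Pr_{v\sim\mu}[\,i\in\mathrm{nz}(v)\,].$$
Hence $\mathrm{nz}(a)$ is $d$-covered by the family $\{\mathrm{nz}(v):v\in V,\ |\mathrm{nz}(v)|\le m\}$, which depends only on $V$ and $m$.

By Lemma 4.2, there are at most $e^{2m}d^{2m}s^d$ choices for $\mathrm{nz}(a)$. For each, there are at most $d^m$ choices for the nonzero values. Since $e^2<8$, there are at most $(2d)^{3m}s^d$ such points $a$. This bound also holds for $m=0$. Summing the geometric series over $0\le m\le k$ completes the proof. ∎

*Proof of Theorem 1.2(1).* Let $V$ be the vertex set of $\mathrm{Newt}(g)$. Then $V\subseteq\{0,\dots,d\}^n$ and $\mathrm{supp}(g)\subseteq\mathrm{conv}(V)$. Lemma 3.1(2) gives $|V|\le s$, so Theorem 5.1 applies. ∎

## 6 Polynomials with non-rigid exponents

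### 6.1 Lattice points in the hull of a flat set

**Theorem 6.1.** *If $V\subseteq\{0,\dots,d\}^n$ is $(r,k)$-flat and $|V|\le s$, then*
$$|\mathrm{conv}(V)\cap\mathbb Z^n|\le s^{8d}(9d)^{r+24dk}.$$

*Proof.* Fix $L$ and the points $c(v)$ as in Definition 1.3. For $v\in V$, put
$$T_v=\{i:|v_i-c(v)_i|>1/8\},$$
so that $|T_v|\le k$. Fix a net $\mathcal N$ for $L\cap[0,d]^n$ as in Lemma 3.2. It has at most $(9d)^r$ points.

**Describing a point.** Let $a=\sum_v\mu(v)\,v$ be an integer point of $\mathrm{conv}(V)$. The point $\ell=\sum_v\mu(v)\,c(v)$ lies in the convex set $L\cap[0,d]^n$. Choose $z\in\mathcal N$ with $\|\ell-z\|_\infty\le1/4$, and let
$$R=\{i:|a_i-z_i|\ge1/2\}.$$
For $i\notin R$, the number $a_i$ is the unique integer at distance less than $1/2$ from $z_i$. So $a$ is determined by $z$, the set $R$, and the restriction $a|_R$.

**The set $R$ is covered.** Let $i\in R$. Then $|a_i-\ell_i|\ge1/4$. Since $v_i$ and $c(v)_i$ both lie in $[0,d]$,
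$$\frac14\le|a_i-\ell_i|\le\sum_v\mu(v)\,|v_i-c(v)_i|\le\frac18+d\cdot\Pr_{v\sim\mu}[\,i\in T_v\,].$$
Thus $R$ is $8d$-covered by the sets $T_v$. Summing over $i\in R$ also gives
$$\frac{|R|}{8d}\le\sum_v\mu(v)\,|T_v|\le k.$$

**Counting descriptions.** If $k=0$, then $R$ is empty, and there are at most $(9d)^r$ points. Now let $k\ge1$. By Lemma 4.2 with $D=8d$, the number of pairs $(R,a|_R)$ is at most
$$\sum_{m=0}^{8dk}e^{k+m}(8d)^{2m}s^{8d}(d+1)^m\le 2e^k\,(348d^3)^{8dk}\,s^{8d}\le(9d)^{24dk}s^{8d}.$$
The first inequality uses $d+1\le2d$ and $128e<348$. The second uses $2e^k\le2^{8dk}$ and $2\cdot348\le9^3$. Multiplying by the number of choices of $z$ proves the theorem. ∎

### 6.2 Proof of Theorem 1.4

Let $V$ be the flat vertex set in the hypothesis. By Lemma 3.1(2), it has at most $s$ points, whether it comes from $f$ or from $g$. If it comes from $g$, then $\mathrm{conv}(V)$ contains $\mathrm{supp}(g)$. If it comes from $f$, then $\mathrm{conv}(V)$ contains an integer translate of $\mathrm{supp}(g)$, by Lemma 3.1(1). In both cases $\|g\|\le|\mathrm{conv}(V)\cap\mathbb Z^n|$, and Theorem 6.1 applies. ∎

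### 6.3 Proof of Corollary 1.5

Let $V$ be the vertex set of the invariant polytope. It has at most $s$ points and is closed under permutations within blocks. Let $L$ be the space of vectors that are constant on each block, so $\dim L\le r$. For $v\in V$, let $c(v)\in L$ take, on each block, a most frequent value of $v$ on that block.

Consider a block on which the values of $v$ occur with multiplicities $m_1\ge m_2\ge\cdots$. The number of distinct rearrangements of $v$ on this block is
$$\prod_{j\ge2}\binom{m_1+\dots+m_j}{m_j}\ge\prod_{j\ge2}\binom{2m_j}{m_j}\ge2^{m_2+m_3+\cdots}.$$
Multiplying over the blocks, if $v$ and $c(v)$ differ in $q$ coordinates, then the orbit of $v$ has at least $2^q$ points. This orbit lies in $V$, so $q\le\log s$.

Hence $V$ is $(r,\lfloor\log s\rfloor)$-flat, and Theorem 1.4 gives $\|g\|\le(9d)^r\,s^{8d+24d\log(9d)}$. ∎

## 7 Factors of arbitrary total degree

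Theorem 1.2(2) follows from the next statement, applied to the vertices of $\mathrm{Newt}(g)$ as in Section 5.

**Theorem 7.1.** *Let $V\subseteq\{0,\dots,d\}^n$ with $|V|\le s$. The number of integer points of $\mathrm{conv}(V)$ with at most $k$ nonzero coordinates is at most $s^{O(d^2\log(2+k/\log s))}$.*

*Proof.* Put $\lambda=\lceil\log s\rceil$, so that $\log s\le\lambda\le2\log s$. If $k\le\lambda$, Theorem 5.1 already gives the bound $s^{O(d)}$. So assume $k>\lambda$, and put
$$t=\lceil2d^2\ln(2k/\lambda)\rceil.$$

**Sampling.** Let $a=\sum_v\mu(v)\,v$ be one of the points being counted. Draw $v^{(1)},\dots,v^{(t)}$ independently from $\mu$. Let $b$ be their average, with each coordinate rounded to the nearest integer and ties rounded down.

Every sample vanishes outside $\mathrm{nz}(a)$, so $b$ agrees with $a$ there. By Lemma 3.3, each coordinate in $\mathrm{nz}(a)$ is wrong with probability at most $\lambda/k$. The expected number of wrong coordinates is therefore at most $\lambda$. Fix an outcome for which $a$ and $b$ differ in at most $\lambda$ coordinates. The set $U=\bigcup_j\mathrm{nz}(v^{(j)})$ is contained in $\mathrm{nz}(a)$, so $|U|\le k$.

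There are at most $s^t$ possible tuples of samples, and the tuple determines $b$ and $U$. We now count the points $a$ assigned to one tuple.

**Coordinates in $U$.** The vector $a|_U$ differs from $b|_U$ in at most $\lambda$ places. The number of possibilities for it is at most
$$\sum_{j\le\lambda}\binom kj d^j\le(ekd/\lambda)^\lambda.$$

**Coordinates outside $U$.** Here $b$ vanishes, so $a|_{[n]\setminus U}$ has at most $\lambda$ nonzero coordinates. It is an integer point in the convex hull of the projection of $V$ to $[n]\setminus U$. By Theorem 5.1, there are at most $2(2d)^{3\lambda}s^d$ possibilities for it.

**Putting the counts together.** The total is at most $s^t\,(ekd/\lambda)^\lambda\cdot2(2d)^{3\lambda}s^d$. Its logarithm to the base $s$ is at most
$$t+2\log(ekd/\lambda)+1+6\log(2d)+d=O\big(d^2\log(2+k/\log s)\big).\qquad∎$$

## 8 Optimality

The first example is standard (see [BSV20]). It shows that the exponent of $s$ in Theorem 1.2(1) cannot be lowered, whatever function of $d$ and $k$ multiplies it.

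**Proposition 8.1.** *Over a field of characteristic $p=d+1$, for every $s$ there is an $s$-sparse polynomial with a factor of total degree $d$ that has at least $s^d/d!$ monomials.*

*Proof.* The polynomial $x_1^p+\dots+x_s^p=(x_1+\dots+x_s)^p$ is divisible by $g=(x_1+\dots+x_s)^d$. Since $d<p$, no multinomial coefficient of $g$ vanishes. Hence $\|g\|=\binom{s+d-1}{d}\ge s^d/d!$. ∎

The second example is a Cartesian power of the Hadamard example in [BSV20].

**Proposition 8.2.** *Let $t\ge2$ be even and let $m\ge1$. Put $s=2^{mt}$ and $n=m2^t=(2^t/t)\log s$. There is a set $V\subseteq\{0,2\}^n$ of size $s$ whose convex hull contains at least $s^{t/4}$ integer points.*

*Proof.* Index $2^t$ coordinates by $x\in\mathbb F_2^t$. For $y\in\mathbb F_2^t$, define $v_y(x)=1+(-1)^{\langle x,y\rangle}$. For a linear subspace $W\subseteq\mathbb F_2^t$, the average of $v_y$ over $y\in W^\perp$ equals $2$ on $W$ and $1$ elsewhere. Distinct subspaces thus give distinct integer points in the hull of the $2^t$ vectors $v_y$.

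The graphs of linear maps $\mathbb F_2^{t/2}\to\mathbb F_2^{t/2}$ give $2^{t^2/4}$ subspaces. Let $V$ be the $m$-th Cartesian power of $\{v_y\}$. Its hull is the $m$-th power of the hull of $\{v_y\}$, so it contains at least $2^{mt^2/4}=s^{t/4}$ integer points. ∎

Take $k=n$ in this example. Then $\log(2+k/\log s)\le t$, so the number of integer points is at least $s^{\frac14\log(2+k/\log s)}$. This matches Theorem 7.1 for every fixed $d\ge2$.

The same set is both $(n,0)$-flat and $(0,n)$-flat. By letting $t$ grow slowly with $m$, we can make $n/\log s$ tend to infinity as slowly as we like, while the number of integer points stays superpolynomial in $s$. Extending the polynomial bound beyond $r,k=O(\log s)$ therefore requires more about the factorization than the number of vertices and the flatness of its Newton polytopes.
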